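\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LC}{L_\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Isomorphism of graph algebras without $K$-theory]{Isomorphism and Morita Equivalence of Graph Algebras without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 46L05}
\keywords{Leavitt path algebra, graph $C^*$-algebra, homotopy, approximate unitary equivalence}

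\begin{abstract}
Abrams and Tomforde proved that if the Leavitt path algebras $\LC(E)$ and $\LC(F)$ are isomorphic as rings, then $C^*(E)\cong C^*(F)$, provided that the graphs have no cycles, or that they are row-finite and the algebras are simple. We give an elementary proof of this theorem and deduce its Morita equivalence version. The proof uses neither $K$-theory nor the Kirchberg-Phillips Classification Theorem. In the main case, polar decomposition turns an algebra isomorphism into a homotopy equivalence of $C^*$-algebras, and explicit unitaries then show that the two composites are approximately inner.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable directed graph $E$ gives rise to a Leavitt path algebra $\LC(E)$ and to its completion, the graph $C^*$-algebra $C^*(E)$. A ring isomorphism between two Leavitt path algebras need not be linear, $*$-preserving, or bounded, so it need not extend to the completions. Abrams and Tomforde \cite{AT} nevertheless proposed the Isomorphism Conjecture: \emph{the ring $\LC(E)$ determines $C^*(E)$ up to $*$-isomorphism}. They proved it (1) for graphs with no cycles \cite[Proposition~7.4]{AT}, and (2) for row-finite graphs whose algebras are simple \cite[Theorem~8.6]{AT}. In both cases they also obtained the corresponding statement for Morita equivalence.

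Their proof compares invariants and then appeals to classification. For (2) it needs the comparison of $K_0$-groups in \cite{AMP}, the computation of algebraic $K_1$ in \cite{ABC}, the computation of topological $K_1$, nuclearity and the Universal Coefficient Theorem for graph $C^*$-algebras, and finally the Kirchberg-Phillips Classification Theorem \cite{Phi}. The same strategy, with finer invariants, has since settled other cases \cite{RT,ERRS1}, including all graphs with finitely many vertices \cite{ERRS2}.

The aim of this article is to prove (1) and (2) with none of these tools. The main case is that of simple algebras whose graphs contain cycles, and it rests on two short constructions. First, polar decomposition deforms any algebra homomorphism from $\LC(E)$ into a $C^*$-algebra to a $*$-homomorphism. An isomorphism $\LC(E)\cong\LC(F)$ therefore gives a homotopy equivalence between $C^*(E)$ and $C^*(F)$. Second, a finite sum over paths gives isometries that almost intertwine two $*$-homomorphisms. From two such isometries and a permutation matrix we write down a unitary that almost conjugates one end of a homotopy to the other. A back-and-forth argument then produces the isomorphism.

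Homotopy has been used in this subject before. Corti\~nas \cite{Cor} compares algebraic and $C^*$-algebraic homotopy classes of homomorphisms for finite graphs with purely infinite simple algebras, by means of bivariant $K$-theory and \cite{Phi}. Bentmann and Meyer \cite{BM} construct homotopy equivalences of graph $C^*$-algebras from $K$-theoretic data, and obtain stable isomorphisms in the purely infinite case from Kirchberg's classification. The passage from homotopy to approximate unitary equivalence is also a known phenomenon. It appears in R\o rdam's work on Cuntz and Cuntz-Krieger algebras \cite{Ro1,Ro2}, which relies on the Rokhlin property of the shift, and in greater generality in \cite{LP,Phi,Gab}. We borrow from the latter papers the plan of adding a summand and then absorbing it. What we contribute is the direct route to a homotopy equivalence in Section~\ref{deform-sec}, and the formula in Lemma~\ref{isometry-lem}, which allows that plan to be carried out with the graph relations alone.

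Section~\ref{prelim-sec} fixes notation and lists the background we use. Sections~\ref{deform-sec} and~\ref{rigid-sec} contain the two constructions. We prove (1) in Section~\ref{AF-sec} and (2) in Section~\ref{simple-sec}, and we pass to Morita equivalence in Section~\ref{Morita-sec}. The standard back-and-forth arguments are written out, so no classification theorem is quoted.

\bigskip

\noindent\textbf{Notation and Conventions:} Algebra homomorphisms and $*$-homomorphisms are $\C$-linear but need not be unital. For a $C^*$-algebra $B$ we write $\widetilde B$ for $B$ with a unit adjoined, and $\Ad u$ for conjugation by a unitary $u$. For projections in matrices over $B$, the notation $p\sim q$ means that $x^*x=p$ and $xx^*=q$ for some rectangular matrix $x$ over $B$, and $p\precsim q$ means the same with $xx^*\le q$. We call $x^*x$ and $xx^*$ the \emph{initial} and \emph{final} projections of $x$.

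\section{Preliminaries on graph algebras}\label{prelim-sec}

\begin{definition}
A \emph{graph} $E$ has countable sets $E^0$ of vertices and $E^1$ of edges, with range and source maps $r,s:E^1\to E^0$. It is \emph{row-finite} if each $s^{-1}(v)$ is finite, and a vertex $v$ is \emph{regular} if $s^{-1}(v)$ is finite and nonempty. Paths $e_1e_2\cdots$, finite or infinite, satisfy $r(e_i)=s(e_{i+1})$. We write $E^*$ for the set of finite paths, counting vertices as paths of length zero, and $|\mu|$ for the length of $\mu$. A \emph{cycle} is a closed path $e_1\cdots e_n$, $n\geq1$, whose edges have distinct sources. An \emph{exit} for it is an edge $f$ such that $s(f)=s(e_i)$ and $f\ne e_i$ for some $i$.
\end{definition}

\begin{definition}
The \emph{Leavitt path algebra} $\LC(E)$ is the universal $\C$-algebra generated by orthogonal idempotents $p_v$ ($v\in E^0$) and elements $s_e,s_e^*$ ($e\in E^1$) such that
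\begin{enumerate}
\item $p_{s(e)}s_ep_{r(e)}=s_e$ and $p_{r(e)}s_e^*p_{s(e)}=s_e^*$;
\item $s_e^*s_e=p_{r(e)}$, and $s_e^*s_f=0$ for $e\neq f$;
\item $p_v=\sum_{s(e)=v}s_es_e^*$ for regular $v$.
\end{enumerate}
It is a $*$-algebra in which $p_v$ is self-adjoint and $s_e^*$ is the adjoint of $s_e$. The \emph{graph $C^*$-algebra} $C^*(E)$ is the universal $C^*$-algebra with the same generators, relations, and adjoints.
\end{definition}

We put $s_\mu=s_{e_1}\cdots s_{e_n}$ for $\mu=e_1\cdots e_n$, and $s_v=p_v$. The elements $s_\mu s_\nu^*$ span $\LC(E)$, which therefore has countable dimension. As usual, we regard $\LC(E)$ as a dense $*$-subalgebra of $C^*(E)$ \cite[Theorem~7.3]{Tom}. By the definition of $C^*(E)$, a $*$-homomorphism from $\LC(E)$ to a $C^*$-algebra extends uniquely to $C^*(E)$, and we use the same letter for the extension.

A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$, and \emph{saturated} if it contains every regular $v$ with $r(s^{-1}(v))\subseteq H$. We need the easier half of the simplicity criterion \cite[Theorem~3.11]{AAP}: \emph{if $E$ is row-finite and $\LC(E)$ is simple, then every cycle has an exit, and the only hereditary saturated sets are $\emptyset$ and $E^0$.}

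We also use two textbook facts about a $C^*$-algebra $B$ \cite[\S\S4.3, 4.6]{Bla}.
\begin{itemize}
\item[(P1)] For each idempotent $a\in B$, the $C^*$-algebra generated by $a$ contains a projection $q$ with $aq=q$ and $qa=a$, namely $q=a(a+a^*-1)^{-1}$. These two equations force $q=a$ if $a$ is self-adjoint.
\item[(P2)] A continuous path $(q_t)_{t\in[0,1]}$ of projections in $B$ has the form $q_t=u_tq_0u_t^*$ for a continuous path of unitaries $u_t\in\widetilde B$ with $u_0=1$.
\end{itemize}

\begin{definition}
Two algebra homomorphisms from $\LC(E)$ to a $C^*$-algebra $B$ are \emph{homotopic}, written $\phi_0\simeq\phi_1$, if they are joined by a pointwise norm-continuous path $(\phi_t)_{t\in[0,1]}$ of algebra homomorphisms. Such a path is the same thing as an algebra homomorphism $\LC(E)\to C([0,1],B)$. They are \emph{$*$-homotopic} if every $\phi_t$ can be taken to be a $*$-homomorphism.

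Two $*$-homomorphisms $\phi,\psi:A\to B$ of $C^*$-algebras are \emph{approximately unitarily equivalent}, written $\phi\approx\psi$, if for every finite set $\G\subseteq A$ and every $\varepsilon>0$ there is a unitary $u\in\widetilde B$ with $\|u\psi(a)u^*-\phi(a)\|\le\varepsilon$ for all $a\in\G$. Since $*$-homomorphisms are contractive, it is enough to check this for finite subsets of a generating set of $A$.
\end{definition}

\section{Deforming algebra homomorphisms of graph algebras}\label{deform-sec}

In this section we pass from a ring isomorphism to a homotopy equivalence. We first restore linearity, using the familiar countable-dimension form of Schur's Lemma due to Amitsur and Dixmier.

\begin{lemma}\label{linear-lem}
If $\LC(E)$ and $\LC(F)$ are simple and $\LC(E)\cong\LC(F)$ (as rings), then $\LC(E)\cong\LC(F)$ (as algebras).
\end{lemma}

\begin{proof}
Let $R=\LC(F)$, and let $\Gamma$ be the ring of additive maps $T:R\to R$ with $T(xy)=T(x)y=xT(y)$. Each such $T$ is linear, because $R=R^2$ and $T(\lambda xy)=T(x)\lambda y=\lambda T(xy)$. Its kernel and image are ideals, so $\Gamma$ is a division algebra over $\C$. Evaluation at a nonzero element embeds $\Gamma$ linearly in $R$, so $\Gamma$ has countable dimension. If some $T\in\Gamma$ were not a scalar, the uncountably many elements $(T-\lambda)^{-1}$ would be linearly dependent. Clearing denominators and factoring would make a product of invertible elements $T-\lambda_i$ zero. Hence $\Gamma=\C$.

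Let $\phi:\LC(E)\to R$ be a ring isomorphism. The map $y\mapsto\phi(\lambda\phi^{-1}(y))$ lies in $\Gamma$, so $\phi(\lambda x)=\sigma(\lambda)\phi(x)$ for a field homomorphism $\sigma:\C\to\C$. The same argument for $\phi^{-1}$ gives an inverse for $\sigma$. Now $\sigma^{-1}\otimes\id$ is a ring automorphism of $\LC(E)=\C\otimes_\Q L_\Q(E)$, and $\phi\circ(\sigma^{-1}\otimes\id)$ is linear.
\end{proof}

Abrams and Tomforde observed that an automorphism of $\C[x,x^{-1}]$ can be rescaled to a $*$-automorphism, and asked whether something similar holds for other graphs \cite[\S5]{AT}. The next lemma rescales by positive operators in place of scalars.

\begin{lemma}\label{deform-lem}
Let $E$ be row-finite and let $B$ be a $C^*$-algebra. Every algebra homomorphism $\phi:\LC(E)\to B$ is homotopic to a $*$-homomorphism $\phi^\natural$ with the following property: if $\pi:B\to B'$ is a $*$-homomorphism of $C^*$-algebras and $\pi\phi$ is $*$-preserving, then $\pi\phi^\natural=\pi\phi$.
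\end{lemma}

\begin{proof}
\textsc{Step I:} \emph{The vertices.} List them as $v_1,v_2,\dots$, and suppose that $\phi$ has been deformed so that $\phi(p_{v_i})$ is self-adjoint for $i<n$. Let $a=\phi(p_{v_n})$, take $q$ as in (P1), and put $d=a-q$. Then
\[
d^2=0\qquad\text{and}\qquad(1+d)a(1-d)=q.
\]
Thus $x\mapsto(1+td)\phi(x)(1-td)$ is a homotopy that makes the image of $p_{v_n}$ self-adjoint. The projections $\phi(p_{v_i})$, $i<n$, annihilate $a$ and $a^*$ on both sides, and hence annihilate $d$. So the homotopy is constant on $p_{v_i}\LC(E)p_{v_j}$ for $i,j<n$.

Perform these homotopies in succession, the $n$th during the time interval $[1-\frac1n,1-\frac1{n+1}]$. The image of each element of $\LC(E)$ moves during only finitely many of them, so the path extends continuously to time $1$. We may therefore assume that every $P_v:=\phi(p_v)$ is a projection.

\smallskip

\noindent\textsc{Step II:} \emph{The edges.} Put $b_e=\phi(s_e)$ and $c_e=\phi(s_e^*)$, and for regular $v$ let
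\[
h_v=\sum_{s(e)=v}b_eb_e^*.
\]
The relations give $c_eh_{s(e)}=b_e^*$, and hence $\big(\sum_{s(e)=v}c_e^*c_e\big)h_v=\sum_{s(e)=v}(b_ec_e)^*=P_v$. So $h_v$ is positive and invertible in $P_vBP_v$. Taking powers in these corners, we see that the elements
\[
P_v,\qquad h_{s(e)}^{-t/2}\,b_e,\qquad c_e\,h_{s(e)}^{t/2}
\]
satisfy the defining relations of $\LC(E)$ for each $t\in[0,1]$. They define a homotopy from $\phi$ to a homomorphism $\phi^\natural$, which is $*$-preserving because $c_eh_{s(e)}^{1/2}=b_e^*h_{s(e)}^{-1/2}$.

\smallskip

Finally, if $\pi\phi$ is $*$-preserving, then inductively $\pi(d)=0$ at each stage of Step~I, and $\pi(h_v)=\pi(P_v)$ in Step~II. The whole homotopy thus becomes constant after applying $\pi$.
\end{proof}

\begin{proposition}\label{homotopy-prop}
Let $E$ and $F$ be row-finite graphs with $\LC(E)\cong\LC(F)$ (as algebras). Then there are $*$-homomorphisms $\alpha:C^*(E)\to C^*(F)$ and $\beta:C^*(F)\to C^*(E)$ such that $\beta\alpha$ and $\alpha\beta$ are $*$-homotopic to the identity maps.
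\end{proposition}

\begin{proof}
Let $\phi:\LC(E)\to\LC(F)$ be an algebra isomorphism with inverse $\psi$. Regard them as maps into $C^*(F)$ and $C^*(E)$, and put $\alpha=\phi^\natural$ and $\beta=\psi^\natural$. As maps $\LC(E)\to C^*(E)$, we have
\[
\beta\alpha\simeq\beta\phi\simeq\psi\phi=\id.
\]
The first homotopy exists because $\beta$ is continuous, and the second because $\phi$ takes values in $\LC(F)$. Let $H:\LC(E)\to C([0,1],C^*(E))$ be their concatenation. Its evaluations at $0$ and $1$ are $*$-preserving, so by Lemma~\ref{deform-lem} the $*$-homomorphism $H^\natural$ has the same two evaluations. The argument for $\alpha\beta$ is symmetric.
\end{proof}

\section{Homotopic $*$-homomorphisms of simple graph algebras}\label{rigid-sec}

Throughout this section $E$ is a row-finite graph that contains a cycle, $\LC(E)$ is simple, $A=C^*(E)$, and $B$ is any $C^*$-algebra. We first extract the two properties of $E$ that we need. The use of aperiodic paths to produce orthogonality goes back to Cuntz \cite{Cu1}.

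\begin{lemma}\label{graph-lem}
The following hold.
\begin{enumerate}
\item For all $v,w\in E^0$ and $m\ge1$ we have $p_v^{\oplus m}\precsim p_w$.
\item There are infinite paths $\xi_v$ starting at $v$, one for each $v\in E^0$, such that the infinite paths $\mu\xi_{r(\mu)}$, $\mu\in E^*$, are all distinct. In particular, every vertex is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be a cycle based at $z$. The vertices from which there is no path to $z$ form a hereditary saturated set omitting $z$, so this set is empty. By following $\kappa$ to an exit, taking the exit, and returning to $z$, we get a closed path $\kappa'$ such that neither of $\kappa,\kappa'$ is an initial segment of the other.

(1) Since $s_\kappa^*s_{\kappa'}=0$, we have $p_z\oplus p_z\precsim p_z$, and so $p_z^{\oplus m}\precsim p_z$ for all $m$. Since $p_v\sim\bigoplus_{s(e)=v}p_{r(e)}$ for regular $v$, the set $\{v:p_v\precsim p_z\}$ is hereditary and saturated. It contains $z$, so it is $E^0$. A path from $w$ to $z$ gives $p_z\precsim p_w$. Hence $p_v^{\oplus m}\precsim p_z^{\oplus m}\precsim p_z\precsim p_w$.

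(2) Distinct infinite words in $\kappa$ and $\kappa'$ give distinct paths, so uncountably many infinite paths start at each vertex. A \emph{tail} of an infinite path is obtained by deleting finitely many initial edges. Only countably many infinite paths are eventually periodic, and only countably many have a tail in common with a given one. We may therefore choose the $\xi_v$ one at a time so that none is eventually periodic and no two have a common tail. If $\mu\xi_{r(\mu)}=\nu\xi_{r(\nu)}$, the second condition gives $r(\mu)=r(\nu)$, and the first then gives $|\mu|=|\nu|$. Thus $\mu=\nu$.
\end{proof}

Fix a finite set $\Sigma\subseteq E^0$, and put
\[
p=\sum_{v\in\Sigma}p_v,\qquad
\G=\{p_v:v\in\Sigma\}\cup\{s_e,s_e^*:s(e),r(e)\in\Sigma\}.
\]
Then $\G$ is a finite self-adjoint subset of $pAp$, and these sets exhaust the generators of $A$ as $\Sigma$ increases.

\begin{definition}
Let $\phi:A\to\M_k(B)$ and $\psi:A\to\M_m(B)$ be $*$-homomorphisms. The \emph{defect} of a $k\times m$ matrix $X$ over $\widetilde B$ is
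\[
\delta(X)=\max_{a\in\G}\|X\psi(a)-\phi(a)X\|.
\]
We write $X:\psi\to\phi$ to indicate which homomorphisms are meant.
\end{definition}

Clearly $\delta(X^*)=\delta(X)$ and $\delta(X+Y)\le\delta(X)+\delta(Y)$. For contractions $X:\psi\to\phi$ and $Y:\chi\to\psi$, the triangle inequality gives $\delta(XY)\le\delta(X)+\delta(Y)$.

The next lemma is the main step. As in Rokhlin tower arguments, we average over many orthogonal levels so that only the two end levels contribute to the error.

\begin{lemma}\label{isometry-lem}
Let $\phi:A\to B$ and $\psi:A\to\M_m(B)$ be $*$-homomorphisms such that $\psi(p_v)\precsim\phi(p_w)$ for all $v,w\in E^0$. For every $\varepsilon>0$ there is a row $V:\psi\to\phi$ over $B$ with
\[
V^*V=\psi(p),\qquad VV^*\le\phi(p),\qquad\delta(V)\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $N$ with $2/\sqrt N\le\varepsilon$, and let $\Lambda$ be the finite set of paths of length at most $N$ with source in $\Sigma$. By Lemma~\ref{graph-lem}(2) there is an $\ell\geq1$ such that any two of the paths $\mu\xi_{r(\mu)}$, $\mu\in\Lambda$, differ within their first $\ell$ edges. Let $\eta_v$ consist of the first $\ell$ edges of $\xi_v$, and put $g_v=s_{\eta_v}s_{\eta_v}^*\le p_v$. Then the projections $s_\mu g_{r(\mu)}s_\mu^*$, $\mu\in\Lambda$, are mutually orthogonal.

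Since $g_v\sim p_{r(\eta_v)}$, the hypothesis provides rows $x_v$ with $x_v^*x_v=\psi(p_v)$ and $x_vx_v^*\le\phi(g_v)$. Define
\[
y_\mu=\phi(s_\mu)\,x_{r(\mu)}\,\psi(s_\mu^*),\qquad
V_k=\sum_{\mu\in\Lambda,\ |\mu|=k}y_\mu,\qquad
V=\frac1{\sqrt N}\sum_{k=1}^NV_k,
\]
where $V_k$ is defined for $0\le k\le N$. The partial isometry $y_\mu$ has initial projection $\psi(s_\mu s_\mu^*)$, and its final projection lies under $\phi(s_\mu g_{r(\mu)}s_\mu^*)\le\phi(p)$. So $y_\mu^*y_\nu=0$ for distinct $\mu,\nu\in\Lambda$. Since all vertices are regular, $\sum_{\mu\in\Lambda,\,|\mu|=k}s_\mu s_\mu^*=p$. It follows that $V_k^*V_k=\psi(p)$, and that $V_j^*V_k=0$ for $j\neq k$. Hence $V^*V=\psi(p)$ and $VV^*\le\phi(p)$.

Each $y_\mu$ satisfies $y_\mu\psi(p_v)=\phi(p_v)y_\mu$, and so does $V$. Now let $s(e),r(e)\in\Sigma$. The identity $y_{f\nu}=\phi(s_f)y_\nu\psi(s_f^*)$, valid for each path $f\nu$ with first edge $f$, gives
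\[
V_{k+1}\psi(s_e)=\phi(s_e)V_k\qquad\text{and}\qquad\phi(s_e^*)V_{k+1}=V_k\psi(s_e^*)
\]
for $0\le k<N$. The sums therefore telescope:
\begin{align*}
V\psi(s_e)-\phi(s_e)V&=N^{-1/2}\,\phi(s_e)(V_0-V_N),\\
V\psi(s_e^*)-\phi(s_e^*)V&=N^{-1/2}\,(V_N-V_0)\psi(s_e^*).
\end{align*}
Thus $\delta(V)\le2/\sqrt N\le\varepsilon$.
\end{proof}

The two ends of a homotopy are almost conjugate once a common summand is added. We remove that summand by an approximate form of Cuntz's cancellation argument for infinite projections \cite{Cu2}.

\begin{theorem}\label{rigid-thm}
If $\phi_0,\phi_1:A\to B$ are $*$-homotopic, then $\phi_0\approx\phi_1$.
\end{theorem}

\begin{proof}
Fix $\Sigma$ and $\varepsilon>0$, and let $(\phi_t)$ be a $*$-homotopy. After conjugating by a path of unitaries as in (P2), we may assume that $q:=\phi_t(p)$ does not depend on $t$.

Choose $0=t_0<\dots<t_m=1$, with $m\ge2$, such that $\|\phi_{t_i}(a)-\phi_{t_{i-1}}(a)\|\le\varepsilon$ for all $a\in\G$ and all $i$. Put $\theta=\phi_{t_1}\oplus\dots\oplus\phi_{t_{m-1}}$. Then $\theta\oplus\phi_1$ and $\phi_0\oplus\theta$ differ by at most $\varepsilon$ on $\G$, so there is a scalar permutation matrix
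\[
U:\phi_1\oplus\theta\to\phi_0\oplus\theta\qquad\text{with}\qquad\delta(U)\le\varepsilon.
\]
By (P2), $\phi_t(p_v)\sim\phi_0(p_v)$ for all $t$ and $v$. In view of Lemma~\ref{graph-lem}(1), we may apply Lemma~\ref{isometry-lem} twice to obtain
\[
V:\phi_0\oplus\theta\to\phi_0\qquad\text{and}\qquad W:\phi_0\to\phi_1,
\]
each of defect at most $\varepsilon$, with $V^*V=q^{\oplus m}$, $W^*W=q$, and $VV^*,WW^*\le q$. Define $J:\phi_1\oplus\theta\to\phi_1$ and $Z:\phi_1\to\phi_0$ by
\begin{align*}
J&=(q-WW^*,0,\dots,0)+WV(W^*\oplus1_{m-1}),\\
Z&=VUJ^*+(q-VV^*)W^*.
\end{align*}
Each of the four summands is a partial isometry, with the following initial and final projections.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{summand}&\text{initial}&\text{final}\\ \hline
(q-WW^*,0,\dots,0)&(q-WW^*)\oplus0&q-WW^*\\
WV(W^*\oplus1_{m-1})&WW^*\oplus q^{\oplus(m-1)}&WVV^*W^*\\ \hline
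VUJ^*&JJ^*&VV^*\\
(q-VV^*)W^*&W(q-VV^*)W^*&q-VV^*
\end{array}
\]
The first two rows give $J^*J=q^{\oplus m}$ and $JJ^*=q-W(q-VV^*)W^*$. The third row follows because $U$ commutes with $q^{\oplus m}$. The last two rows then give $Z^*Z=ZZ^*=q$.

Counting factors, we find $\delta(J)\le2\varepsilon+3\varepsilon$ and $\delta(Z)\le7\varepsilon+3\varepsilon$. Since $\phi_0(\G)$ and $\phi_1(\G)$ lie in $qBq$, the unitary $u=Z+1-q\in\widetilde B$ satisfies $\|u\phi_1(a)u^*-\phi_0(a)\|\le10\varepsilon$ for all $a\in\G$.
\end{proof}

\section{Ring isomorphisms of ultramatricial graph algebras}\label{AF-sec}

An algebra is \emph{ultramatricial} if each of its finite subsets lies in a finite-dimensional subalgebra. If $E$ has no cycles, then $\LC(E)$ is ultramatricial, since the elements $s_\mu s_\nu^*$ with $\mu,\nu$ in a given finite subgraph span a finite-dimensional subalgebra. In this case the back-and-forth argument of Bratteli and Elliott \cite{Bra,Ell} applies directly to a ring isomorphism.

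We need only the following linear algebra. Let $D$ and $C$ be finite-dimensional $C^*$-algebras. An algebra homomorphism $D\to C$ is determined up to similarity by its multiplicities, and so is similar to a $*$-homomorphism. Two $*$-homomorphisms $D\to C$ with the same multiplicities are conjugate by a unitary of $C$. In this section, $a\sim b$ for idempotents in a ring means that $a=xy$ and $b=yx$ for some $x,y$ in that ring.

\begin{proposition}\label{AF-prop}
Suppose that $\LC(E)$ and $\LC(F)$ are ultramatricial, as is the case when $E$ and $F$ have no cycles. If $\LC(E)\cong\LC(F)$ (as rings), then $\LC(E)\cong\LC(F)$ and $C^*(E)\cong C^*(F)$ (as $*$-algebras).
\end{proposition}

\begin{proof}
Both $R=\LC(E)$ and $R'=\LC(F)$ are unions of increasing sequences of finite-dimensional $C^*$-algebras. Let $\phi:R\to R'$ be a ring isomorphism. Call a $*$-homomorphism $\alpha:D\to R'$, defined on a finite-dimensional $*$-subalgebra $D\subseteq R$, \emph{admissible} if $\alpha(p)\sim\phi(p)$ for every projection $p\in D$. Such an $\alpha$ is injective, and $\alpha^{-1}:\alpha(D)\to R$ is admissible with respect to $\phi^{-1}$.

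We claim that $\alpha$ has an admissible extension to any finite-dimensional $*$-subalgebra $D_1\supseteq D$. Choose matrix units for $D_1$. The linear map that agrees with $\phi$ on these matrix units is an algebra homomorphism into a finite-dimensional $*$-subalgebra $C\subseteq R'$, so it is similar to a $*$-homomorphism $\beta:D_1\to C$. Every projection $p\in D_1$ is equivalent to a sum $p'$ of distinct diagonal matrix units, so $\beta(p)\sim\beta(p')\sim\phi(p')\sim\phi(p)$. Thus $\beta$ is admissible. Enlarge $C$ so that it contains $\alpha(D)$ and so that $\alpha(p)\sim\beta(p)$ holds in $C$ for one minimal projection $p$ in each simple summand of $D$. Then $\alpha$ and $\beta|_D$ have the same multiplicities, so $\Ad u\circ\beta$ extends $\alpha$ for some unitary $u\in C$. This proves the claim.

Starting from $D=0$, apply the claim alternately to $\alpha$ and to $\alpha^{-1}$, so that the domains exhaust $R$ and the ranges exhaust $R'$. The union is a $*$-isomorphism $R\to R'$. It and its inverse extend to mutually inverse $*$-homomorphisms between $C^*(E)$ and $C^*(F)$.
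\end{proof}

\begin{remark}
For graphs with no cycles, \cite[Proposition~7.4]{AT} also records the converse of the Isomorphism Conjecture. That is an instance of Bratteli's theorem \cite{Bra} that an AF-algebra determines, up to $*$-isomorphism, the union of any increasing generating sequence of finite-dimensional $*$-subalgebras. We do not use it.
\end{remark}

\section{Ring isomorphisms of simple graph algebras}\label{simple-sec}

The remaining ingredient is Elliott's approximate version of the back-and-forth argument; see \cite[Corollary~2.3.4]{Ro3}.

\begin{lemma}\label{intertwine-lem}
Let $\alpha:A\to B$ and $\beta:B\to A$ be $*$-homomorphisms of separable $C^*$-algebras with $\beta\alpha\approx\id_A$ and $\alpha\beta\approx\id_B$. Then $A\cong B$ (as $*$-algebras).
\end{lemma}

\begin{proof}
The hypothesis is unaffected if $\alpha$ or $\beta$ is replaced by a unitary conjugate. Fix dense sequences $(a_i)$ in $A$ and $(b_i)$ in $B$. Starting from $\beta_0=\beta$ and $\alpha_1=\alpha$, we may thus choose unitary conjugates $\beta_1,\alpha_2,\beta_2,\dots$ of $\beta$ and $\alpha$ in turn so that
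\begin{align*}
\|\beta_n\alpha_n(a)-a\|&\le2^{-n}&&\text{for }a\in\{a_i,\beta_{n-1}(b_i):i\le n\},\\
\|\alpha_{n+1}\beta_n(b)-b\|&\le2^{-n}&&\text{for }b\in\{b_i,\alpha_n(a_i):i\le n\}.
\end{align*}
For $i\le n$, both $\alpha_n(a_i)$ and $\alpha_{n+1}(a_i)$ lie within $2^{-n}$ of $\alpha_{n+1}\beta_n\alpha_n(a_i)$. Likewise, both $\beta_n(b_i)$ and $\beta_{n+1}(b_i)$ lie within $2^{-n}$ of $\beta_{n+1}\alpha_{n+1}\beta_n(b_i)$. All the maps are contractive, so $(\alpha_n)$ and $(\beta_n)$ converge pointwise to $*$-homomorphisms. The displayed estimates show that the limits are mutually inverse.
\end{proof}

We can now assemble the proof of the theorem of Abrams and Tomforde.

\begin{theorem}[{\cite[Theorem~8.6]{AT}}]\label{main-thm}
For row-finite graphs $E$ and $F$ with simple Leavitt path algebras, $\LC(E)\cong\LC(F)$ (as rings) implies $C^*(E)\cong C^*(F)$ (as $*$-algebras).
\end{theorem}

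\begin{proof}
By Lemma~\ref{linear-lem}, $\LC(E)\cong\LC(F)$ (as algebras). If either graph has no cycles, then both algebras are ultramatricial, and Proposition~\ref{AF-prop} applies. If both graphs contain cycles, take $\alpha$ and $\beta$ as in Proposition~\ref{homotopy-prop}. Theorem~\ref{rigid-thm} gives $\beta\alpha\approx\id$ and $\alpha\beta\approx\id$, and Lemma~\ref{intertwine-lem} completes the proof.
\end{proof}

\section{Morita equivalence of graph algebras}\label{Morita-sec}

The Morita equivalence statements follow by stabilization, as in \cite[\S9]{AT}, and we claim no simplification of this step. It uses the following form of Stephenson's theorem \cite[Theorem~5 and the remarks on p.~412]{AAM}: \emph{Morita equivalent rings $R$ and $R'$ with countable sets of enough idempotents satisfy $\M_\infty(R)\cong\M_\infty(R')$ (as rings).} Here $\M_\infty$ denotes finitely supported matrices, and a set of enough idempotents is an orthogonal family $(a_i)$ of idempotents with $R=\bigoplus Ra_i=\bigoplus a_iR$. The $p_v$ form such a set in $\LC(E)$.

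\begin{corollary}
Suppose that $E$ and $F$ have no cycles, or that they are row-finite with simple Leavitt path algebras. If $\LC(E)$ and $\LC(F)$ are Morita equivalent, then $C^*(E)\otimes\K\cong C^*(F)\otimes\K$, where $\K$ denotes the compact operators on $\ell^2$. In particular, $C^*(E)$ and $C^*(F)$ are strongly Morita equivalent.
\end{corollary}

\begin{proof}
Form $SE$ by attaching a chain $\cdots\to v_2\to v_1\to v_0=v$ to each vertex $v$ of $E$. Let $f(v,i)$ be the edge from $v_i$ to $v_{i-1}$, let $\lambda(v,i)$ be the path along the chain from $v_i$ to $v$, and let $(E_{ij})_{i,j\ge0}$ be the standard matrix units. The assignment
\[
p_{v_i}\mapsto p_v\otimes E_{ii},\qquad s_e\mapsto s_e\otimes E_{00},\qquad s_{f(v,i)}\mapsto p_v\otimes E_{i,i-1}
\]
respects the relations, and it defines $*$-isomorphisms $\LC(SE)\cong\M_\infty(\LC(E))$ and $C^*(SE)\cong C^*(E)\otimes\K$. Indeed, the multipliers $T_i=\sum_vs_{\lambda(v,i)}$ satisfy $T_i^*T_i=T_0$ and $T_i^*T_j=0$ for $i\ne j$. In both cases the inverse is $x\otimes E_{ij}\mapsto T_i\iota(x)T_j^*$, where $\iota$ is the $*$-homomorphism sending each generator for $E$ to the generator for $SE$ of the same name.

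Stephenson's theorem now gives $\LC(SE)\cong\LC(SF)$ (as rings). Passing from $E$ to $SE$ preserves row-finiteness and the absence of cycles, and $\M_\infty(\LC(E))$ is simple when $\LC(E)$ is. Hence $C^*(SE)\cong C^*(SF)$ by Proposition~\ref{AF-prop} or Theorem~\ref{main-thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} G.~Abrams, P.~N.~\'Anh, and L.~M\'arki, \emph{A topological approach to Morita equivalence for rings with local units}, Rocky Mountain J. Math. \textbf{22} (1992), 405--416.

\bibitem{AAP} G.~Abrams and G.~Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{AT} G.~Abrams and M.~Tomforde, \emph{Isomorphism and Morita equivalence of graph algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3733--3767; arXiv:0810.2569.

\bibitem{ABC} P.~Ara, M.~Brustenga, and G.~Corti\~nas, \emph{$K$-theory of Leavitt path algebras}, M\"unster J. Math. \textbf{2} (2009), 5--33.

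\bibitem{AMP} P.~Ara, M.~A.~Moreno, and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{BM} R.~Bentmann and R.~Meyer, \emph{Correspondences between graph $C^*$-algebras}, arXiv:2404.06596.

\bibitem{Bla} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Bra} O.~Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{Cor} G.~Corti\~nas, \emph{Lifting graph $C^*$-algebra maps to Leavitt path algebra maps}, arXiv:2110.03314.

\bibitem{Cu1} J.~Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Cu2} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{ERRS1} S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W.~S\o rensen, \emph{Filtered $K$-theory for graph algebras}, arXiv:1610.02232.

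\bibitem{ERRS2} S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W.~S\o rensen, \emph{The complete classification of unital graph $C^*$-algebras: Geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517; arXiv:1611.07120.

\bibitem{Ell} G.~A.~Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{Gab} J.~Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, arXiv:1910.06504.

\bibitem{LP} H.~Lin and N.~C.~Phillips, \emph{Approximate unitary equivalence of homomorphisms from $\mathcal O_\infty$}, J. Reine Angew. Math. \textbf{464} (1995), 173--186.

\bibitem{Phi} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{Ro1} M.~R\o rdam, \emph{Classification of inductive limits of Cuntz algebras}, J. Reine Angew. Math. \textbf{440} (1993), 175--200.

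\bibitem{Ro2} M.~R\o rdam, \emph{Classification of Cuntz-Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\bibitem{Ro3} M.~R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci., vol.~126, Springer, 2002, pp.~1--145.

\bibitem{RT} E.~Ruiz and M.~Tomforde, \emph{Ideal-related $K$-theory for Leavitt path algebras and graph $C^*$-algebras}, Indiana Univ. Math. J. \textbf{62} (2013), 1587--1620; arXiv:1207.5527.

\bibitem{Tom} M.~Tomforde, \emph{Uniqueness theorems and ideal structure for Leavitt path algebras}, J. Algebra \textbf{318} (2007), 270--299.

\end{thebibliography}

\end{document}
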